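\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Piclog}{\Pic^{log}_{\cC/R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title{Log torsors over regular models of curves\\ as sheaves of splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
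\maketitle

\begin{abstract}
Let $R$ be a discrete valuation ring, $\cC$ a regular $R$-model of a smooth projective curve with a rational point, and $\cG$ a commutative finite flat $R$-group scheme. Mehidi's logarithmic version of a theorem of Raynaud identifies pointed $\cG^D$-log torsors over $\cC$ with homomorphisms from $\cG$ to the log Picard functor. We prove it by writing down the inverse map: a homomorphism defines an extension of $\cG$ by the logarithmic multiplicative group, and the torsor is the sheaf of splittings of this extension. The proof uses no spectral sequence and no higher Ext sheaf, and it works over every fine and saturated base over $R$.
\end{abstract}

\tableofcontents

\section*{Introduction}

We fix a discrete valuation ring $R$, with uniformizer $\pi$, fraction field $K$ and residue field $k$. Let $C$ be a smooth projective geometrically connected $K$-curve with a rational point $Q$, and let $f:\cC\to\Spec(R)$ be a regular model of $C$, that is, an integral, projective, flat and regular $R$-scheme with generic fiber $C$. Given a torsor over $C$ under a finite commutative group scheme, one would like to know whether it extends to $\cC$.

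The question goes back to Grothendieck's work on specialization of the fundamental group \cite[X]{SGA1}. Antei \cite{Antei} approached it through a theorem of Raynaud \cite[Proposition 6.2.1]{Raynaud}, which describes fppf torsors by homomorphisms into the Picard functor. In order to allow ramification along the special fiber, Mehidi gave $\cC$ the log structure defined by this fiber and worked in the Kummer log flat (klf) topology. Her main result \cite[Theorem 1.9]{Mehidi} is the following.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textsl{For every commutative finite flat $R$-group scheme $\cG$, with Cartier dual $\cG^D$, there is a canonical isomorphism
$$R^1_{klf}f_*(\cG^D_{\cC})\xrightarrow{\ \simeq\ }\underline{\Hom}(\cG,\Piclog).$$}

Mehidi and Poiret \cite{MP} later treated families of nodal curves over more general bases, and Sen \cite{Sen} obtained an isomorphism of the same shape along Raynaud's lines. In the theorem above, the special fiber need not be nodal or reduced.

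The proof in \cite{Mehidi} also follows Raynaud. It compares two spectral sequences, using Gillibert's vanishing theorem for $\underline{\Ext}^1_{klf}(\cG,\mathbb G_m)$ \cite[Theorem 4.1]{Gillibert}, the unique divisibility of $\mathbb G_{m,log}/\mathbb G_m$, and Raynaud's argument for the injectivity of a map out of $\underline{\Ext}^2$. We replace these ingredients by two observations. First, pointed $\mathbb G_{m,log}$-torsors have no automorphisms, so a homomorphism $\cG\to\Piclog$ gives an extension $E$ of $\cG_{\cC}$ by $\mathbb G_{m,log}$. Second, if $n$ kills $\cG$, then $E[n]$ is locally an ordinary finite flat group scheme, and Cartier duality splits it. The splittings of $E$ form the required torsor. This argument takes about a page.

Both proofs need the equality $f_*\mathbb G_{m,log}=\mathbb G_{m,log}$ after base change. In \cite[Lemma 1.7]{Mehidi} it is checked by restriction to the generic fiber, which gives it on the small \'etale site. We prove it for every base (Proposition \ref{constant}). This is the one place where our account is longer than the original; Remark \ref{why} explains why a further argument is needed.

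Several ideas are borrowed. The passage from an extension to its torsor of splittings is due to Waterhouse \cite{Waterhouse}, and to Gillibert \cite[\S4]{Gillibert} in the log setting. Mehidi uses it in \cite[\S2]{Mehidi}, once the theorem is proved, for the torsors that come from the N\'eron model. Rigidification along a section is classical \cite[\S8.1]{BLR}, as are the description of extensions by torsors and their splitting by Cartier duality \cite[VII, \S1 and VIII, 3.3.1]{SGA7}. For nodal log curves, Proposition \ref{constant} is due to Molcho and Wise \cite[Lemma 4.6.1]{MW}. In our proof of it, Step 1 is an explicit instance of Tsuji's saturation by base change \cite{Tsuji}, and Step 2 is an argument of Gabber and Lodh \cite[\S3.4]{GL}. We write out what we need of each.

Section \ref{s1} contains the background and identifies the two direct images in the theorem with sheaves of pointed torsors. The theorem is proved in section \ref{s2}. In section \ref{s3} we recover Mehidi's criterion for a torsor to extend.

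All log schemes are fine, saturated and locally noetherian. Charts are taken \'etale locally, and fiber products of log schemes are taken in the fine and saturated category.

\section{Pointed log torsors and the log Picard functor}\label{s1}

\subsection{The Kummer log flat topology}

We give $S=\Spec(R)$ and $\cC$ the log structures defined by their special fibers. The point $Q$ extends to a section $\cQ:S\to\cC$ of log schemes. For a log scheme $T$, we write $M_T$ for its log structure and $\overline M_T=M_T/\cO_T^\times$. An ordinary $T$-scheme is given the inverse image of $M_T$. This identifies $T$-schemes with the \textbf{strict} log schemes over $T$, fully faithfully and compatibly with fiber products.

Sheaves, coverings and torsors refer to the klf topology on the category $(fs/S)$ of log schemes over $S$. We abbreviate $\mathbb G_{m,log}$ to $\LL$, so that $\LL(T)=\Gamma(T,M_T^{gp})$. We use the following basic facts from \cite{Kato}.

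\begin{itemize}
\item[(K1)] Representable functors and $\LL$ are sheaves (Theorems 3.1 and 3.2). For $n\geq1$, the Kummer sequence $0\to\mu_n\to\LL\xrightarrow{n}\LL\to0$ is exact (\S4).
\item[(K2)] The morphisms in a covering are open (Proposition 2.5). A strict covering is an fppf covering of the underlying schemes (\S1).
\item[(K3)] Let $P$ be a chart of $U$. For every Kummer homomorphism $P\to P'$, the morphism $U\otimes_{\Z[P]}\Z[P']\to U$ is a covering. Any covering $V\to U$ with $V$ quasi-compact becomes strict after base change by one of this form (Proposition 2.7(2)).
\end{itemize}

Let $\cG$ be a commutative finite flat $R$-group scheme, and fix an integer $n\geq 1$ that kills it. By (K1), a homomorphism $\cG_T\to\LL$ factors through $\mu_n$. Hence
\begin{equation}\label{dual}
\underline{\Hom}(\cG,\LL)=\cG^D.
\end{equation}

\subsection{Sections of the logarithmic multiplicative group}

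Let $F=\mathrm{div}(\pi)$ be the special fiber of $\cC$. It is connected, by Zariski's theorem, and it meets $\cQ$ with intersection number $1$. Therefore $H^0(F_{red},\cO)=k$, and $F$ has a component of multiplicity one.

\begin{prop}\label{constant}
For every $T$ in $(fs/S)$, the maps $f^*:\LL(T)\to\LL(\cC_T)$ and $\cQ^*:\LL(\cC_T)\to\LL(T)$ are inverse bijections.
\end{prop}

\begin{proof}
Let $u\in\LL(\cC_T)$ satisfy $\cQ^*u=1$. We must show that $u=1$, which is a local question on $T$. Let $e$ be a common multiple of the multiplicities of $F$, and let $S'=\Spec R[t]/(t^e-\pi)$, with log structure defined by $t$. Since $S'\to S$ is a covering, we may assume that $T$ lies over $S'$. Put $\cC'=\cC_{S'}$.

\medskip
\noindent\textbf{Step 1: charts.} \'Etale locally at a point of $F$, write $\pi=\varepsilon x_1^{m_1}\cdots x_r^{m_r}$, where $\varepsilon$ is a unit and the $x_i$ are equations of the branches of $F_{red}$ through the point. The $x_i$ and $\varepsilon$ give a chart $P=\N^r\oplus\Z$ of $\cC$. Put $m=(m_i)$ and $d_i=e/m_i$. Let $N$ be a chart of $T$ containing an element $\tau$ that maps to $t$.

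The fiber product $\cC_T$ is computed from the saturated pushout $P_N$ of $P$ and $N$ along $(m,1)=e\tau$. Eliminating $\varepsilon$ gives $P_N^{gp}=\Z^r\oplus N^{gp}$, and
\begin{equation}\label{chart}
P_N=\{(a,w)\ :\ w+d_ia_i\tau\in N\text{ for all }i\}.
\end{equation}
Indeed, the right side is saturated and contains the images of $P$ and $N$. Conversely, put $\nu(a)=\min_i d_ia_i$ and $b_a=(a,-\nu(a)\tau)$. Every element of the right side is uniquely the sum of some $b_a$ and an element of $N$, and $eb_a$ is the image of $(ea-\nu(a)m,-\nu(a))\in P$. This proves \eqref{chart}.

It also shows that the $b_a$ form a basis of $\Z[P_N]$ over $\Z[N]$. Thus $\Z[P_N]=\Z[P_{\N}]\otimes_{\Z[\N]}\Z[N]$, where $P_\N$ corresponds to $T=S'$ and $\tau=1$. So the scheme underlying $\cC_T$ is the ordinary fiber product of $\cC'$ and $T$ over $S'$.

Finally, by \eqref{chart}, $\Z[P_\N]$ is free over $\Z[P]$ on the monomials $t^j\prod_i x_i^{-\lfloor j/d_i\rfloor}$ with $0\leq j<e$. Hence $\cC'$ is finite and flat over $\cC$, with algebra
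\begin{equation}\label{algebra}
\bigoplus_{j=0}^{e-1}\cO_{\cC}(D_j)\,t^j,\qquad D_j=\lfloor jF/e\rfloor .
\end{equation}

\noindent\textbf{Step 2: functions.} Modulo $t$, the algebra \eqref{algebra} is $\Z/e\Z$-graded, with pieces $\mathcal A_j=\cO(D_j)/\cO(D_{j-1})$. In particular $\mathcal A_0=\cO_{F_{red}}$. Let $s$ be a global section of $\mathcal A_j$, where $0<j<e$. Then $s^e\in H^0(F_{red},\cO)=k$. This constant is zero, because $\mathcal A_j$ vanishes at the generic point of a component of multiplicity one.

Let $gt^j$ be a local lift of $s$, and let $v$ be the valuation along any component of $F$. We have just seen that $v(g^e\pi^j)>0$. As $v(\pi)$ divides $e$, it follows that $v(g^e\pi^{j})\geq v(\pi)$, that is, $v(g)\geq-(j-1)v(\pi)/e$. So $g\in\cO(D_{j-1})$ and $s=0$.

Therefore $H^0(\cC'_k,\cO)=k$. Since $\cC'$ is proper and flat over $S'$, cohomology and base change \cite[7.7.10]{EGA}, together with Step 1, gives
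\begin{equation}\label{functions}
\Gamma(\cC_T,\cO)=\Gamma(T,\cO)\qquad\text{for every $T$ over $S'$.}
\end{equation}

\noindent\textbf{Step 3: a minimum principle.} By \eqref{functions}, it suffices to show that the class $\bar u$ of $u$ in $\overline M^{gp}$ is zero. This can be checked on stalks, so we may assume that $T$ is the spectrum of an algebraically closed field $\Omega$. Then $\cC_T$ is connected, by \eqref{functions}. If $t\neq0$ in $\Omega$, the sheaf $\overline M^{gp}$ is constant on $\cC_T$ and we are done. Suppose that $t=0$ in $\Omega$. As $\Omega^\times$ is divisible, we can take $N=\overline M_T$ in Step 1.

Since $\cC_T\to\cC'_k$ and $\cC'\to\cC$ are flat, generizations lift along $\cC_T\to F$, also after \'etale localization. In particular, a generic point $\xi$ of $\cC_T$ lies over a generic point of $F$. There $r=1$, so \eqref{chart} gives $\overline M_\xi=N$, and $\bar u$ has a value $\bar u_\xi\in N^{gp}$.

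Near any point $z$ of $\cC_T$, represent $\bar u$ by $(a,w)\in P_N^{gp}$, using the chart at the image of $z$. Over the generic point of the $i$-th branch, $x_i$ has class $d_i\tau$ and the other $x_l$ are units. So the values of $\bar u$ on the components through $z$ are exactly the elements $w+d_ia_i\tau$, for $1\leq i\leq r$. We draw two conclusions, valid for any section of $M^{gp}$:
\begin{itemize}
\item[(i)] its values on two components that meet differ by an element of $\Z\tau$;
\item[(ii)] if all its values lie in $N$, it is a section of $M$, by \eqref{chart}.
\end{itemize}
By (i) and connectedness, there is a generic point $\xi_0$ such that $\bar u_\xi-\bar u_{\xi_0}\in\N\tau$ for all $\xi$. Let $c\in\LL(T)$ lift $\bar u_{\xi_0}$. By (ii), $u/c$ is a section of $M$. Its image in $\Gamma(\cC_T,\cO)=\Omega$ is invertible at $\xi_0$, so $u/c\in\Omega^\times$. Thus $u$ comes from $T$, and $\cQ^*u=1$ gives $u=1$.
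\end{proof}

\begin{rema}\label{why}
The proposition is not a formal consequence of the case where $T$ is \'etale over $S$. That case holds for every regular model of a smooth projective geometrically connected curve, with or without a rational point. Without one, it can happen that $H^0(F,\cO_F)\neq k$, as in Raynaud's examples of models that are not cohomologically flat \cite{Raynaud}. Then $\LL(T)\to\LL(\cC_T)$ is not surjective for $T=\Spec(k)$.
\end{rema}

\subsection{Pointed torsors}

\begin{defi}
Let $A$ be an abelian sheaf on $(fs/S)$. We write $R^1_{klf}f_*A$ for the sheaf associated with $T\mapsto H^1_{klf}(\cC_T,A)$. The \textbf{log Picard functor} is $\Piclog=R^1_{klf}f_*\LL$. A \textbf{pointed} $A$-torsor over $\cC_T$ is an $A$-torsor $Y$ together with a section of $\cQ^*Y$, called its base point.
\end{defi}

\begin{lem}\label{rigid}
Let $A$ be $\LL$ or $\cG^D$. There is at most one isomorphism between two pointed $A$-torsors over $\cC_T$, and $(R^1_{klf}f_*A)(T)$ is the group of isomorphism classes of such torsors.
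\end{lem}

\begin{proof}
The map $\cQ^*:A(\cC_T)\to A(T)$ is bijective. For $\LL$, this is Proposition \ref{constant}. For $\cG^D$, it has the right inverse $f^*$, and it is injective by the same proposition because $\cG^D(\cC_T)\subset\LL(\cC_{\cG_T})$.

Injectivity says that pointed torsors have no nontrivial automorphism. Hence they glue, and their isomorphism classes form a sheaf in $T$. Surjectivity says that two base points on the same torsor give isomorphic pointed torsors, so this sheaf is a subpresheaf of $T\mapsto H^1_{klf}(\cC_T,A)$. Every torsor has a base point locally on $T$, so it is the associated sheaf.
\end{proof}

\section{Description of torsors by splittings}\label{s2}

\subsection{Local splitting of extensions}

A \textbf{splitting} of an extension of abelian sheaves is a section that is a homomorphism. The next lemma is a form of \cite[Theorem 4.1]{Gillibert}; we deduce it directly from Cartier duality.

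\begin{lem}\label{split}
Let $U$ be in $(fs/S)$, and let $0\to\LL\to E\to\cG_U\to0$ be an exact sequence of abelian sheaves over $U$. Then the sheaf of splittings of $E$ is a $\cG^D$-torsor over $U$.
\end{lem}

\begin{proof}
By \eqref{dual}, we need only find a splitting locally on $U$. By (K1) and the snake lemma, the sequence
$$0\to\mu_n\to E[n]\to\cG_U\to0$$
is exact, and it is enough to split this one.

We may assume that $U$ is affine with a chart $P$, which is then also a chart of $\cG_U$. By (K2), the $\mu_n$-torsor $E[n]\to\cG_U$ is trivial on some quasi-compact covering $V\to\cG_U$. By (K3), after replacing $U$ by a covering $U\otimes_{\Z[P]}\Z[P']$, the morphism $V\to\cG_U$ is strict, hence fppf. The torsor is then given by an fppf cocycle, so it is represented by a finite flat $\cG_U$-scheme. Thus $H=E[n]$ is an ordinary commutative finite flat $U$-group scheme.

The Cartier dual $H^D\to\Z/n\Z$ of the closed immersion $\mu_n\to H$ is faithfully flat. So, fppf locally on $U$, the inclusion $\mu_n\subset\mathbb G_m$ extends to a character of $H$. Since $n$ kills $H$, this character takes values in $\mu_n$. It is a retraction, and the sequence splits.
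\end{proof}

\subsection{The isomorphism}

Let $Y$ be a pointed $\cG^D$-torsor over $\cC_T$. A point $g\in\cG(T')$, for $T'$ over $T$, is a character $\chi\mapsto\chi(g)$ of $\cG^D_{T'}$. Pushing out $Y$ along it gives a pointed $\LL$-torsor $g_*Y$ over $\cC_{T'}$. We write $[y,g]$ for the image in $g_*Y$ of a local section $y$ of $Y$, so that $[\chi y,g]=\chi(g)[y,g]$. The rule
\begin{equation}\label{law}
[y,g]\otimes[y,g']\mapsto[y,g+g']
\end{equation}
defines an isomorphism of pointed torsors $g_*Y\otimes g'_*Y\simeq(g+g')_*Y$, where $\otimes$ is the contracted product. We obtain a homomorphism
$$h_Y:\cG_T\to\Piclog|_T,\qquad g\mapsto g_*Y.$$
It is additive in $Y$ and compatible with base change in $T$.

\begin{thm}\label{main}
The map $Y\mapsto h_Y$ is an isomorphism of sheaves on $(fs/S)$:
$$R^1_{klf}f_*(\cG^D_{\cC})\xrightarrow{\ \simeq\ }\underline{\Hom}(\cG,\Piclog).$$
\end{thm}

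\begin{proof}
Fix $T$ and put $X=\cC_T$. By Lemma \ref{rigid}, the sections of the left side over $T$ are the pointed $\cG^D$-torsors over $X$. We construct the inverse map.

Let $h:\cG_T\to\Piclog|_T$ be a homomorphism. By Lemma \ref{rigid}, it is given by a pointed $\LL$-torsor $E_h$ over $\cC_{\cG_T}=\cG_X$. Since $h$ is additive, there is a unique isomorphism of pointed torsors
$$pr_1^*E_h\otimes pr_2^*E_h\xrightarrow{\ \simeq\ }(pr_1+pr_2)^*E_h$$
over $\cG^2_X$. We regard it as a composition law on $E_h$ lying over the addition of $\cG_X$. Commutativity and associativity are equalities between isomorphisms of pointed torsors over $\cG^2_X$ and $\cG^3_X$, so they hold by Lemma \ref{rigid}. Translations are bijective, being maps of torsors over translations of $\cG_X$. Hence $E_h$ is an abelian sheaf over $X$, and we have an extension
$$0\to\LL\to E_h\to\cG_X\to0.$$
Let $Y_h$ be its sheaf of splittings. It is a $\cG^D$-torsor by Lemma \ref{split}. The law preserves base points, so the base point of $E_h$ is a splitting along $\cQ$. This makes $Y_h$ a pointed torsor.

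For a point $g$ of $\cG_T$, evaluation $\sigma\mapsto\sigma(g)$ is a map $Y_h\to g^*E_h$ which preserves base points and is equivariant along $g:\cG^D\to\LL$. So $g_*Y_h\simeq g^*E_h$, which says that $h_{Y_h}=h$.

Conversely, let $h=h_Y$. By uniqueness, the law of $E_h$ is \eqref{law}. So each local section $y$ of $Y$ gives a splitting $g\mapsto[y,g]$. The resulting map $Y\to Y_h$ is equivariant and preserves base points, hence is an isomorphism of pointed torsors.
\end{proof}

\begin{rema}
In \cite[Definition 1.8]{Mehidi}, the log Picard functor is the restriction of our $\Piclog$ to ordinary $R$-schemes. If $T$ is an $R$-scheme, so are $\cG_T$ and $\cG_T^2$. By Yoneda's lemma, the homomorphisms from $\cG_T$ to $\Piclog$ are therefore the same on both sites. Restricting Theorem \ref{main} to $R$-schemes thus gives \cite[Theorem 1.9]{Mehidi}.
\end{rema}

\begin{cor}\label{global}
The group of pointed $\cG^D$-log torsors over $\cC$ is canonically isomorphic to $\Hom(\cG,\Piclog)$, and to $H^1_{klf}(\cC,\cG^D)/H^1_{klf}(S,\cG^D)$.
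\end{cor}

\begin{proof}
The first assertion is the case $T=S$ of the theorem. For the second, the group in question is the kernel of $\cQ^*$ on $H^1_{klf}(\cC,\cG^D)$, and $\cQ^*f^*=\mathrm{id}$.
\end{proof}

\section{Application to the extension of torsors}\label{s3}

Let $J$ be the Jacobian of $C$ and $\cJ$ its N\'eron model. Over $K$ the log structures are trivial. For a pointed torsor $Y\to C$ under a commutative finite $K$-group scheme $G$, the formula $g\mapsto g_*Y$ gives the classical homomorphism $h_Y:G^D\to J$. We recover the existence statement of \cite[Corollary 1.17]{Mehidi}.

\begin{cor}
Let $\cG$ be a finite flat $R$-model of $G$. If $h_Y$ extends to a homomorphism $\cG^D\to\cJ$, then $Y$ extends to a pointed $\cG$-log torsor over $\cC$.
\end{cor}

\begin{proof}
Let $T$ be a smooth $R$-scheme. Then $\cC_T$ is smooth over $\cC$, so it is regular and the equations $x_i$ of the branches of $F_{red}$ remain prime in its strict local rings. A unit on the generic fiber of $\cC_T$ is therefore, \'etale locally, a unit times a monomial in the $x_i^{\pm1}$. In other words, $M^{gp}$ is the direct image of the sheaf of units of the generic fiber. Consequently, a line bundle on $\cC_T$ that is trivial on the generic fiber induces the trivial $\LL$-torsor.

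Extend the rigidified Poincar\'e bundle from $C\times J$ to a line bundle on the regular scheme $\cC\times\cJ$. It defines a map $\cJ\to\Piclog$, which is a homomorphism by the previous paragraph with $T=\cJ\times\cJ$. By Corollary \ref{global} and biduality, the composite $\cG^D\to\cJ\to\Piclog$ comes from a pointed $\cG$-log torsor over $\cC$. Its generic fiber has the same homomorphism as $Y$, so it is $Y$, by Theorem \ref{main} with $T=\Spec(K)$.
\end{proof}

\end{document}
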